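# Can We Adjust for a Pre-test Without a Model for the Data?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections for the test for pre-trends, like most methods of inference conditional on selection, treat the estimates as normally distributed. This approximation can fail completely when a design passes the test only rarely, which is when a correction is most needed. I show that we need neither normality nor any knowledge of the probability of passing. For independent observations, any selection rule and any valid confidence procedure, it suffices to count how many observations must change to overturn the selection, and to report the usual confidence set at a level given by an explicit function of this count. Coverage conditional on selection then holds in every finite sample, without sample splitting or added noise. The level function cannot be raised, and in a binomial problem the method nearly matches the best possible conditional bound. For unbounded outcomes, a simple check makes the truncated normal interval of Roth (2018) uniformly asymptotically valid under a second-moment condition, however rare passing is. When passing is not rare, the check leaves that interval asymptotically unchanged.

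## 1 Introduction

A researcher with a difference-in-difference (DiD) design usually reports the estimated effect only if the coefficients for the periods before treatment are insignificant. Readers therefore see the data conditional on a test having been passed. Roth (2018) showed that this conditioning can add to the bias from non-parallel trends, and proposed truncated normal intervals to correct for it. He also explained why designs that seldom pass cannot be ignored: if many are tried, some will be published.

His intervals are exact when the estimates are normal with known covariance. With real data they rest on the central limit theorem, which approximates probabilities up to a small additive error. Conditioning divides that error by the probability of passing, which is unknown and may be far smaller. Below I give an example with bounded outcomes in which conditional coverage tends to zero. The same difficulty arises after model selection, selection on significance, and the choice of a winner. I therefore ask whether conditional inference is possible in a nonparametric model, when the selection rule uses the whole sample and the selection event may be arbitrarily rare.

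It is possible, and one correction works for every selection rule. Suppose we have $n$ independent observations. Let $D$ be the smallest number of them that must be replaced to overturn the selection, and put

$$\rho=\frac{2(D-1)}{\sqrt{n+2+\log(n+1)}},\qquad 
\ell_\alpha(\rho)=\alpha\,\Phi\Big(\frac{\rho}{2}-\frac{\log(1/\alpha)}{\rho}\Big)-\Phi\Big(-\frac{\rho}{2}-\frac{\log(1/\alpha)}{\rho}\Big).$$

Take any confidence procedure that would be valid without selection, and run it at error level $\ell_\alpha(\rho)$ in place of $\alpha$. The main result, Theorem 1, is that the resulting set has coverage at least $1-\alpha$ conditional on selection. Nothing is assumed about the distributions of the observations, their dimension, or the shape or probability of the selection event.

The correction is sharp in two senses (Proposition 2). No larger level function is valid. Moreover, in a binomial problem where the optimal conditional confidence bound is known, the general bound at level $\alpha$ is asymptotically at least as tight as the optimal one at level $\alpha/2$.

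The same idea repairs existing asymptotic methods. Any procedure that is conditionally valid up to an additive error can be made valid for arbitrarily rare events, by withholding it when the selection is too easy to overturn (Theorem 2). For the test for pre-trends, this requires only the conditions that usually justify the unconditional Wald interval (Corollary 2).

**Related Literature.** Roth (2018, 2022) studies DiD estimates conditional on the pre-test in a normal model. De Chaisemartin and D'Haultfœuille (2024) prove that the usual interval is asymptotically conservative after the pre-test when parallel trends holds, and study violations of that assumption. Rambachan and Roth (2023) address identification when trends are not parallel. My results concern coverage given passing, for violations of any size.

Exact conditional inference is available in Gaussian and other exponential family models (Lee et al., 2016; Fithian et al., 2014; see Neufeld et al., 2026, for a review). Markovic et al. (2019) treat black-box rules using normal approximations. The uniform asymptotic guarantees of Tibshirani et al. (2018) and Andrews et al. (2024) average over selections, or multiply the coverage error by the selection probability, so they do not cover rare events. Tian and Taylor (2018) show that the truncated normal pivot can fail for such events. Their remedy, like sample splitting (Rinaldo et al., 2019), changes the selection rule. Berk et al. (2013), Zrnic and Jordan (2023), Zrnic and Fithian (2024) and Banerjee (2026) allow general rules but control coverage on average over selections. I know of no earlier general method that gives informative intervals with finite-sample conditional coverage, in a nonparametric model, after a deterministic rule that uses the whole sample.

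Several ingredients come from elsewhere. The count $D$ is the distance to instability used in differential privacy (Dwork and Lei, 2009). It is related to the fragility index (Walsh et al., 2014) and to the robustness measure of Broderick et al. (2020). The function $\ell_\alpha/\alpha$ also appears as the privacy profile of the Gaussian mechanism (Balle and Wang, 2018). The isoperimetric inequality that I prove is in the tradition of Harper (1966) and Talagrand (1995), and its one-dimensional step adapts the heat flow argument of Kim and Milman (2012) and Mikulincer and Shenfeld (2023). For unbounded outcomes I use an inequality of the kind developed by Bobkov (1997) and Bobkov and Götze (1999).

## 2 Intuition

If we knew the probability $p$ of passing, the correction would be easy. An interval that errs with probability $\alpha p$ errs with probability at most $\alpha$ given passing. The difficulty is that we see one sample, and we see it only because it passed.

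That sample does carry information about $p$. Write $\bar\Phi=1-\Phi$, and suppose a standard normal statistic is reported only if it exceeds $a$, so that $p=\bar\Phi(a)$. Given that it is reported, it clears the threshold by at least $r$ with probability $\bar\Phi(a+r)/\bar\Phi(a)$. For large $a$ this is small. Designs that rarely pass tend to pass narrowly, so a comfortable pass is evidence that passing was not rare.

This example is the worst case among all events and all independent data, once the margin is measured by $\rho$. Every sample close to a comfortable pass also passes, and in a product space the neighborhood of a small set is much more probable than the set itself. Comfortable passes can therefore make up only a small share of a rare event. The function $\ell_\alpha$ divides the error budget between the chance of an unusually comfortable pass and the chance that the interval misses.

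## 3 Theoretical Results

### 3.1 Preliminary Set-Up

We observe $X=(X_1,\dots,X_n)$ with law $P$, where $X_i$ takes values in a known measurable space $\mathcal X_i$.

**Assumption 1 (Independence).** $X_1,\dots,X_n$ are independent.

This assumption is maintained throughout. A unit may be a cluster or a time series, with any dependence inside it. The selection event is a set $A\subset\prod_i\mathcal X_i$ with $P(A)>0$, and the target $\theta$ is any functional of $P$. If a rule chooses among several models, we take $A$ to be the event that it chooses a given one, and $\theta$ to be the target in that model. All sets and functions are taken to be measurable.

Fix weights $w_i\in(0,1]$, equal to 1 unless stated otherwise. Let $d(x,y)=\sum_i w_i1\{x_i\neq y_i\}$ and $Q=\sum_iw_i^2$.

**Definition 1 (Depth).** A depth is a function $D:A\to[0,\infty]$ such that $d(x,y)<D(x)$ implies $y\in A$. The standardized depth is

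$$\rho=s\,(D-1)_+,\qquad s=\frac{2}{\sqrt{Q+2+\log(1+Q)}}.$$

Any lower bound on the distance to the complement of $A$ is a depth, so we need not compute that distance exactly. For $\alpha\in(0,1)$ and $0<r<\infty$, define

$$a_\alpha(r)=\frac{\log(1/\alpha)}{r}-\frac r2,\qquad \ell_\alpha(r)=\alpha\bar\Phi\big(a_\alpha(r)\big)-\bar\Phi\big(a_\alpha(r)+r\big).$$

At the endpoints we take limits, so $\ell_\alpha(0)=0$ and $\ell_\alpha(\infty)=\alpha$.

In the DiD application, unit $i$ has a fixed treatment status $G_i\in\{0,1\}$, the groups have sizes $n_0$ and $n_1$, and

$$X_i=(Y_{i1}-Y_{i0},\ Y_{i,-1}-Y_{i0},\ \dots,\ Y_{i,-K}-Y_{i0}).$$

With $\bar X^{(j)}$ the mean of group $j$, the event-study coefficients and their estimated covariance are

$$\hat\beta=\bar X^{(1)}-\bar X^{(0)},\qquad \hat\Sigma=\sum_i n_{G_i}^{-2}\,(X_i-\bar X^{(G_i)})(X_i-\bar X^{(G_i)})'.$$

Let $\beta=E\hat\beta$, with first entry $\beta_{post}$. The index $k$ runs over the $K$ pre-period coefficients, whose standard errors are $se_k$. For a critical value $c>0$, the pre-test is passed on

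$$A=\{M\ge0\},\qquad M=\min_k\,\big(c\cdot se_k-|\hat\beta_k|\big).$$

### 3.2 Results for an arbitrary selection rule

**Proposition 1 (Rare events are passed narrowly).**

1. If $P(A)=\bar\Phi(a)$ with $a\in\mathbb R$, then $P(\rho\ge r\mid A)\le\bar\Phi(a+r)/\bar\Phi(a)$ for all $r>0$.
2. Conditional on $A$, the inequality $P(A)\ge\bar\Phi(a_\alpha(\rho))$ holds with probability at least $1-\alpha$.

Result 1 is the comparison with the normal example of Section 2. Result 2 bounds the size of the file drawer from a single study, since $1/P(A)$ is the expected number of independent attempts per pass.

Now let $C(u)$, $u\in[0,1)$, be confidence sets indexed by their nominal error level. We call them nested if $C(u)\supset C(u')$ whenever $u\le u'$.

**Theorem 1 (Conditional coverage after any selection rule).** Let $C(u)$ be nested, with $P(\theta\notin C(u))\le u$ for all $u$. Then, for every $n$, every selection event $A$ and every depth,

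$$P\big(\theta\in C(\ell_\alpha(\rho))\ \big|\ A\big)\ \ge\ 1-\alpha .$$

If only $P(\theta\notin C(u))\le u+\varepsilon$ for all $u$, then $P\big(\theta\notin C(\ell_\alpha(\rho)),\,A\big)\le\alpha P(A)+\varepsilon$.

The correction disappears as $\rho\to\infty$. The guarantee also survives a search over designs. If designs are tried on independent datasets until one passes, the reported sample follows a mixture of conditional laws, and the theorem applies to each.

To assess how much the correction gives away, let $z_\alpha(r)=\bar\Phi^{-1}(\ell_\alpha(r))$ be its one-sided normal critical value. Let $z^*_\alpha(r)$ be the solution $z$ of $\bar\Phi(z)/\bar\Phi(z-r)=\alpha$.

**Proposition 2 (Sharpness).** Let the $X_i$ be i.i.d. Bernoulli$(\theta)$ with sum $S$. For $A=\{S\ge k_n\}$, use the exact depth $D=S-k_n+1$.

1. Let $\tilde\ell:[0,\infty]\to[0,1)$ be nondecreasing, with $\tilde\ell\ge\ell_\alpha$ everywhere and strict inequality at some finite point. For all large $n$, there are $k_n$ and nested confidence sets, valid for every $\theta$, such that $C(\tilde\ell(\rho))$ has conditional coverage below $1-\alpha$ at $\theta=1/2$.
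2. Let $k_n=\lceil n/2\rceil$, and consider samples with $\rho\to r\in(0,\infty)$. The uniformly most accurate conditional lower bound for $\theta$, and the bound from Theorem 1 applied to the Clopper–Pearson lower bound, are respectively
$$\frac Sn-\frac{z^*_\alpha(r)+o(1)}{2\sqrt n}\qquad\text{and}\qquad\frac Sn-\frac{z_\alpha(r)+o(1)}{2\sqrt n}.$$
3. For all $r>0$, $z^*_\alpha(r)\le z_\alpha(r)\le z^*_{\alpha/2}(r)$. As $r\to0$, both $rz_\alpha(r)$ and $rz^*_\alpha(r)$ tend to $\log(1/\alpha)$.

Result 1 implies in particular that the factor 2 in the numerator of $s$ cannot be increased. Results 2 and 3 compare the correction with every valid procedure, including those that use the exact model and selection event. The widening after a narrow pass is unavoidable, down to its leading constant.

### 3.3 Results for the pre-trends test when outcomes are bounded

Let $n_*=\min(n_0,n_1)$ and $\kappa=(1/n_0+1/n_1)^{1/2}$, and take $w_i=n_*/n_{G_i}$.

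**Corollary 1 (Finite-sample interval for $\beta_{post}$).** Suppose all outcomes lie in $[0,1]$. The solution $D\geq 0$ of $2(D+c\sqrt D)=n_*M$ is a depth, and

$$\hat\beta_{post}\pm\kappa\sqrt{2\log\big(2/\ell_\alpha(\rho)\big)}$$

covers $\beta_{post}$ with probability at least $1-\alpha$ conditional on passing. Its half-width is at most $\kappa\{3+\log(2/\alpha)/\min(\rho,1)\}$.

This holds for any trends, any serial correlation and any number of pre-periods, including $K>n$. When $n_*M$ is large, $\rho\approx M/\kappa$, which is the margin of passing in units of the largest possible standard error. For $D\ge2$ the half-width is of order $n_*^{-1/2}+1/D$.

Other targets are handled in the same way. For example, a confidence box for $\beta$ and a restriction on trend violations, as in Rambachan and Roth (2023), give confidence sets for the causal effect to which Theorem 1 applies.

Depths are also easy to find for other rules. Suppose each unit yields a score in $[0,1]$ for each of many policies, and we select the policy with the best mean score. If it leads by $\Delta$, then $D=n\Delta/2$ is a depth, whatever the number of policies.

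### 3.4 Results when inference relies on a normal approximation

For $\theta=\eta'\beta$ with fixed $\eta\ne0$, the feasible version of Roth's interval is as follows. Let $Z(\theta)=(\eta'\hat\beta-\theta)/(\eta'\hat\Sigma\eta)^{1/2}$ and $t_k=\hat\beta_k/se_k$. Let $\hat r_k$ be the estimated correlation between $\eta'\hat\beta$ and $\hat\beta_k$. Put

$$J=\{v\in\mathbb R:|t_k+\hat r_kv|\le c\text{ for all }k\},\qquad F(\theta)=\frac{\int_{J\cap(-\infty,0]}\phi(Z(\theta)+v)\,dv}{\int_J\phi(Z(\theta)+v)\,dv}.$$

Then $CI^{TN}=\{\theta:\alpha/2\le F(\theta)\le1-\alpha/2\}$. We set $CI^{TN}=\mathbb R$ when $F$ is undefined.

**Proposition 3 (Failure under rare passing).** Let $K=1$ and $c=1.96$. There is a fixed distribution of bounded outcomes, with $\hat\beta$ having nonsingular covariance, for which $P(\beta_{post}\in CI^{TN}\mid A)\to0$ as $n_1\to\infty$.

In this example the pre-trend $t$-statistic is near $\sqrt3$, so it does not look borderline. Yet changing one unit would overturn the test. The next result shows that a check on this kind of fragility is enough. For an event $H\subset A$, let $C_H$ equal $C$ on $H$ and the whole parameter space otherwise.

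**Theorem 2 (From additive error to conditional coverage).** Suppose $P(\theta\notin C,\,A)\le\alpha P(A)+\varepsilon$ with $\varepsilon\ge0$, and fix $\delta>0$.

1. If $H=\{x\in A:\rho\ge\delta\}$, then
$$P(\theta\notin C_H\mid A)\le\alpha+\varepsilon/\bar\Phi(a_\alpha(\delta)).$$
2. Let $h$ be a real function with $\{h>0\}\subset A$. Suppose there are functions $g_i\ge0$ such that $|h(x)-h(y)|\le g_i(x_i)+g_i(y_i)$ whenever $x$ and $y$ differ only in unit $i$. Suppose also that $\sum_iEg_i(X_i)^2\le W$ and $P(\max_ig_i(X_i)\le\delta/4)\ge1/2$. If $H=\{h\ge\delta,\ \max_ig_i\le\delta/4\}$, then
$$P(\theta\notin C_H\mid A)\le\alpha+2\varepsilon\big/\bar\Phi\big(\alpha^{-1}\sqrt{1+8W/\delta^2}\big).$$

Neither bound involves $P(A)$. Together with Theorem 1, Result 1 lets us use ordinary Wald intervals after any selection rule, with no central limit theorem for the statistics used in selection. Result 2 is meant for unbounded data, where a few extreme replacements can overturn almost any test.

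**Assumption 2.** $K$ is fixed, $n_0,n_1\ge\nu n$ for some $\nu>0$, and units are i.i.d. within each group. The pair of group distributions ranges over a class $\mathcal P$ in which $\|X_i\|^2$ is uniformly integrable and the sum of the two group covariance matrices has smallest eigenvalue bounded away from zero.

**Corollary 2 (Uniformly valid truncated normal interval).** Under Assumption 2, let

$$H_\delta=\Big\{\sqrt n\,M\ge\delta,\ \ \max_i\|X_i\|\le\frac{\delta\nu\sqrt n}{4(1+c)}\Big\}.$$

For every fixed $\delta>0$,

$$\liminf_{n\to\infty}\ \inf_{P\in\mathcal P:\,P(A)>0}P\big(\eta'\beta\in CI^{TN}_{H_\delta}\ \big|\ A\big)\ge1-\alpha.$$

The same holds along some sequence $\delta_n\to0$ for which $\sup_{P\in\mathcal P}P(A\setminus H_{\delta_n})\to0$.

Thus, whenever the probability of passing stays away from zero, the checked interval equals Roth's with conditional probability tending to one. Protection against rare passing has no first-order cost.

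## 4 Numerical Illustration

Table 1 evaluates the formulas above at $\alpha=0.05$. The fourth column is the critical value that replaces 1.96 in a two-sided Wald interval. The last two columns are benchmarks for one exactly normal estimate that has cleared a one-sided threshold by $\rho$ standard errors. They give the longer arm of the equal-tailed truncated normal interval, and the distance to the optimal one-sided bound.

**Table 1: The correction as a function of standardized depth**

| $\rho$ | Lower bound on $P(A)$ | $\ell_\alpha(\rho)$ | $\bar\Phi^{-1}(\ell_\alpha(\rho)/2)$ | $z^*_{\alpha/2}(\rho)$ | $z^*_\alpha(\rho)$ |
|---|---|---|---|---|---|
| 0.5 | $4.7\times10^{-9}$ | $1.8\times10^{-11}$ | 6.72 | 7.49 | 6.08 |
| 1 | 0.0063 | $7.8\times10^{-5}$ | 3.95 | 3.93 | 3.19 |
| 2 | 0.31 | 0.0092 | 2.60 | 2.37 | 1.94 |
| 3 | 0.69 | 0.028 | 2.19 | 2.04 | 1.69 |
| 4 | 0.89 | 0.042 | 2.04 | 1.97 | 1.65 |
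| $\infty$ | 1 | 0.05 | 1.96 | 1.96 | 1.64 |

At a given $\rho$, the general critical value is close to the normal benchmark. In applications the larger cost comes from $\rho$ itself. It is computed against worst-case replacements, and it takes no credit for a weak correlation between the pre-test and the target. Corollary 2 removes both losses asymptotically.

## 5 Conclusion

Conditional inference does not require a parametric model, a randomized selection rule, or a lower bound on the probability of selection. With independent units, the number of changes needed to overturn the selection determines a valid correction, and that correction cannot be uniformly improved among rules based on this number.

Some limits remain. The researcher must be able to state the selection rule and bound its depth, and a rule that is always easy to overturn will give wide intervals. The constant in Result 2 of Theorem 2 is useful only for asymptotics, and the sequence $\delta_n$ in Corollary 2 depends on $\mathcal P$ and is not explicit. Finally, these methods correct for selection only. A causal interpretation of $\beta_{post}$ still requires an assumption about counterfactual trends.

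## A Proofs

**Lemma 1.** Let $v$ be a random variable with $|v|\le b$. Then $t\mapsto\Phi^{-1}(E\Phi(t+v))$ has derivative at least $e^{-b^2/2}$ everywhere.

*Proof.* Define the smooth functions

$$\Gamma(\lambda,t)=\Phi^{-1}\big(E\Phi(t+\lambda v)\big),\qquad\mu(\lambda,t)=\frac{E[v\,\phi(t+\lambda v)]}{E\phi(t+\lambda v)}.$$

Then $\partial_t\Gamma>0$ and $\partial_\lambda\Gamma=\mu\,\partial_t\Gamma$. The derivative $\partial_t\mu$ equals $-\lambda$ times the variance of $v$ under the law reweighted by $\phi(t+\lambda v)$. Hence $\partial_t\mu\ge-\lambda b^2$ for $\lambda\in[0,1]$.

Since $\mu$ is smooth and bounded, the equation $t'(\lambda)=-\mu(\lambda,t(\lambda))$ has a solution on $[0,1]$ with any prescribed value of $t(1)$. Along this solution,

$$\frac{d}{d\lambda}\,\partial_t\Gamma=\partial_t(\mu\,\partial_t\Gamma)-\mu\,\partial_t^2\Gamma=(\partial_t\mu)\,\partial_t\Gamma .$$

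Because $\partial_t\Gamma(0,\cdot)=1$, we get $\log\partial_t\Gamma(1,t(1))\ge-\int_0^1\lambda b^2\,d\lambda=-b^2/2$. ∎

**Lemma 2.** Let $\delta\in(0,\infty)$. Let $A$ and $B$ be sets such that $x\in B$ and $d(x,y)<\delta$ imply $y\in A$. Then

$$P(A)\ge\Phi\big(\Phi^{-1}(P(B))+s(\delta-1)_+\big).$$

*Proof.* The hypothesis gives $B\subset A$. This settles the case $\delta\le1$, and also the case $n=0$, where the space is one point. We proceed by induction on $n$, with $\delta>1$.

Write $w=w_n$, $q=Q-w^2$, $m=q+2+\log(1+q)$ and $s'=2/\sqrt m$. Let $P'$ be the law of the first $n-1$ units. For $y\in\mathcal X_n$, let $A_y$ and $B_y$ be the sections at $x_n=y$. Put

$$u(y)=\Phi^{-1}(P'(B_y)),\qquad\bar u=\sup_yu(y),\qquad t=s'(\delta-1).$$

The pair $(A_y,B_y)$ satisfies the hypothesis with $\delta$. For every $x\in\mathcal X_n$, the pair $(A_y,B_x)$ satisfies it with $\delta-w>0$. Since $(\delta-w-1)_+\ge\delta-1-w$, the induction hypothesis gives

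$$\Phi^{-1}(P'(A_y))\ge\tilde u(y)+t,\qquad\text{where }\tilde u(y)=\max\{u(y),\ \bar u-s'w\}.$$

If $\bar u=-\infty$ then $P(B)=0$, and if $\bar u=+\infty$ then $P(A)=1$. In both cases we are done. Otherwise $\tilde u$ takes values in an interval of length $s'w$. By Fubini's theorem, $P(B)\le E\Phi(\tilde u(X_n))$ and $P(A)\ge E\Phi(\tilde u(X_n)+t)$. Lemma 1, with $v$ equal to $\tilde u(X_n)$ minus the midpoint of that interval and $b=s'w/2$, yields

$$\Phi^{-1}(P(A))\ge\Phi^{-1}(P(B))+(\delta-1)\,\frac{2}{\sqrt{m\,e^{w^2/m}}}.$$

Finally, use $e^x\le1+x+x^2$ on $[0,1]$ and $\log(1+x)\ge x/(1+x)$:

$$m\,e^{w^2/m}\le m+w^2+\frac{w^2}{q+2}\le m+w^2+\log\Big(1+\frac{w^2}{1+q}\Big)=Q+2+\log(1+Q).\qquad∎$$

**Lemma 3.** For $0<r<\infty$,

$$\ell_\alpha(r)=\max_{a\in\mathbb R}\{\alpha\bar\Phi(a)-\bar\Phi(a+r)\},$$

and the maximum is attained only at $a_\alpha(r)$. For $a\ge a_\alpha(r)$ we have $\bar\Phi(a+r)<\alpha\bar\Phi(a)$. The function $\ell_\alpha$ is continuous and increases from $0$ to $\alpha$.

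*Proof.* The derivative of the expression in braces is $\phi(a)(e^{-ar-r^2/2}-\alpha)$. It is positive for $a<a_\alpha(r)$ and negative for $a>a_\alpha(r)$. The expression tends to zero as $a\to\infty$, so it is positive on $[a_\alpha(r),\infty)$. It increases in $r$ for each $a$, and therefore so does its maximum. Continuity and the limits follow from the formula for $\ell_\alpha$. ∎

Below we also use that $a_\alpha$ is a decreasing bijection from $(0,\infty)$ onto $\mathbb R$.

**Proof of Proposition 1.**

1. Apply Lemma 2 with $B=\{x\in A:\rho\ge r\}$ and $\delta=1+r/s$. It gives $-a\ge\Phi^{-1}(P(B))+r$, that is, $P(B)\le\bar\Phi(a+r)$.
2. The claim is trivial if $P(A)=1$. Otherwise write $P(A)=\bar\Phi(a)$ and choose $r$ with $a_\alpha(r)=a$. The inequality fails only if $\rho>r$. By Result 1 and Lemma 3, this has conditional probability at most $\alpha$. ∎

**Proof of Theorem 1.** It suffices to prove the version with $\varepsilon$. If $P(A)=1$, it follows from nesting and $\ell_\alpha\le\alpha$. Otherwise write $P(A)=\bar\Phi(a)$, and let $r$ be the non-random number with $a_\alpha(r)=a$. If $\rho<r$, then $C(\ell_\alpha(\rho))\supset C(\ell_\alpha(r))$. Therefore, by Proposition 1,

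$$\begin{aligned}P\big(\theta\notin C(\ell_\alpha(\rho)),\,A\big)&\le P(\rho\ge r,\,A)+P\big(\theta\notin C(\ell_\alpha(r))\big)\\&\le\bar\Phi(a+r)+\ell_\alpha(r)+\varepsilon\\&=\alpha\bar\Phi(a)+\varepsilon.\qquad∎\end{aligned}$$

**Proof of Proposition 2.** Throughout, $\rho=s(S-k_n)$ on $A$, and $s\sqrt n/2\to1$.

*Result 1.* Since $\tilde\ell$ is monotone and $\ell_\alpha$ is continuous, $\tilde\ell-\ell_\alpha$ is bounded away from zero on a neighborhood of some $r^*\in(0,\infty)$. Put $a=a_\alpha(r^*)$ and $\psi(r)=\alpha\bar\Phi(a)-\bar\Phi(a+r)$. The function $\ell_\alpha-\psi$ is continuous on the compact set $[0,\infty]$. It is positive except at $r^*$, by Lemma 3 and direct evaluation at the endpoints. Hence $\tilde\ell\ge\psi+2\gamma$ everywhere, for some $\gamma$ with $0<\gamma<(1-\alpha)\bar\Phi(a)$. Let $r_1>0$ solve $\bar\Phi(a+r_1)=\alpha\bar\Phi(a)+\gamma$.

Take $k_n=\lceil n/2+a\sqrt n/2\rceil$. At $\theta=1/2$, the distribution function of $s(S-k_n)+a$ converges uniformly to $\Phi$. Let $\Psi_n(r)=P_{1/2}(r_1\le s(S-k_n)\le r)$. Define $U=\Psi_n(\rho)$ on $B=\{x\in A:\rho\ge r_1\}$, and $U=1$ elsewhere. Then $P_{1/2}(U\le u)\le u$ for all $u$. Let $C(u)=[0,1]\setminus\{1/2\}$ if $U\le u$, and $C(u)=[0,1]$ otherwise. These sets are nested and valid for every $\theta$.

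Uniformly on $B$, we have $U=\psi(\rho)+\gamma+o(1)$, which is at most $\tilde\ell(\rho)$ for large $n$. The conditional error at $\theta=1/2$ is then at least $P(B)/P(A)$, which tends to $\alpha+\gamma/\bar\Phi(a)>\alpha$.

*Result 2.* The hazard rate $\Lambda=\phi/\bar\Phi$ increases strictly from $0$ to $\infty$ and satisfies $t\le\Lambda(t)\le t_++1$. Thus

$$\frac{\bar\Phi(z)}{\bar\Phi(z-r)}=\exp\Big(-\int_{z-r}^z\Lambda(t)\,dt\Big)\tag{1}$$

decreases strictly from 1 to 0 in $z$, and $z^*_\alpha(r)$ is well defined.

Given $A$, the model has monotone likelihood ratio in $S$. Let $j$ be the observed value of $S$. The uniformly most accurate randomized lower bound lies between the solutions in $\theta$ of $P_\theta(S\ge j\mid A)=\alpha$ and $P_\theta(S\ge j+1\mid A)=\alpha$ (Lehmann and Romano, 2005, Section 3.5). The adjusted Clopper–Pearson bound solves $P_\theta(S\ge j)=\ell_\alpha(\rho)$. All three probabilities increase in $\theta$. At $\theta=j/n-z/(2\sqrt n)$, the central limit theorem shows that the first two tend to (1) and the third tends to $\bar\Phi(z)$. Both expansions follow.

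*Result 3.* Let $a=a_\alpha(r)$. By Lemma 3 and the monotonicity of (1), $a+r>z^*_\alpha(r)$. Hence

$$\ell_\alpha(r)\le\alpha\bar\Phi(a)\le\alpha\bar\Phi(z^*_\alpha(r)-r)=\bar\Phi(z^*_\alpha(r)),$$

which gives $z_\alpha\ge z^*_\alpha$. For $\alpha'<\alpha$, evaluating the expression in Lemma 3 at $z^*_{\alpha'}(r)-r$ gives

$$\ell_\alpha(r)\ge(\alpha/\alpha'-1)\,\bar\Phi(z^*_{\alpha'}(r)).\tag{2}$$

Taking $\alpha'=\alpha/2$ shows that $z_\alpha\le z^*_{\alpha/2}$.

By (1), $z=z^*_\alpha(r)$ satisfies $r(z-r)\le\log(1/\alpha)\le r(z_++1)$. So $rz^*_\alpha(r)\to\log(1/\alpha)$ as $r\to0$. In particular $z^*_{\alpha'}(r)\to\infty$, and the constant factor in (2) then moves the normal quantile by $o(1)$. Thus $\limsup_{r\to0}rz_\alpha(r)\le\log(1/\alpha')$. Let $\alpha'\uparrow\alpha$. ∎

**Proof of Corollary 1.** Take $\mathcal X_i=[-1,1]^{K+1}$. Replace the units in a set $R$ with total weight $d=\sum_{i\in R}w_i$. Each $\hat\beta_k$ changes by at most $\sum_{i\in R}2/n_{G_i}=2d/n_*$. The standard error $se_k$ is the Euclidean norm of an orthogonal projection of the vector $(X_{ik}/n_{G_i})_i$. It therefore changes by at most $(\sum_{i\in R}4/n_{G_i}^2)^{1/2}\le2\sqrt d/n_*$. So $M$ falls by at most $2(d+c\sqrt d)/n_*$, and $D$ is a depth.

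Hoeffding's inequality gives $P(|\hat\beta_{post}-\beta_{post}|>t)\le2e^{-t^2/(2\kappa^2)}$, and Theorem 1 gives the coverage.

For the width, Lemma 3 implies $z^*_{\alpha/2}(r)\le a_{\alpha/2}(r)+r$. By (2) and the monotonicity of $\ell_\alpha$, we get $\ell_\alpha(\rho)\ge\bar\Phi(z)$ with $z=\log(2/\alpha)/\min(\rho,1)+1/2$. Since $\bar\Phi(z)\ge\phi(z+1)$ for $z\ge0$,

$$2\log\big(2/\bar\Phi(z)\big)\le(z+1)^2+\log(8\pi)\le(z+5/2)^2.\qquad∎$$

**Proof of Proposition 3.** Let $X_i=0$ for control units. For treated units let $X_i=(\xi_i+\zeta_i,\ \xi_i)$, where $\xi_i$ is Bernoulli$(1/2)$ and $\zeta_i$ is an independent random sign. Then $\beta_{post}=1/2$.

Let $N=\sum_i\xi_i$. For $0<N<n_1$, the squared pre-trend $t$-statistic is $N/(1-N/n_1)$, and the test fails if $N=n_1$. Since $3<c^2<4$, for large $n_1$ we have $A=\{N\le3\}$, and $P(N=3\mid A)\to1$.

Given $N=3$, the $t$-statistic tends to $\sqrt3<c-0.2$, so eventually $J\supset[0,0.2]$. The $\zeta_i$ are unaffected by the conditioning. So $\hat\beta_{post}$ and its standard error tend to zero in probability, and $Z=Z(1/2)\to-\infty$. Hence, in conditional probability,

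$$F(1/2)\le\frac{\Phi(Z)}{\Phi(Z+0.2)-\Phi(Z)}\to0.\qquad∎$$

For Theorem 2 we need one more inequality. To my knowledge it goes back to Bobkov and Götze (1999), and I include a proof. Let $I=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. This function is concave, with $I''=-1/I$. Let $\mathrm{Var}_i$ denote variance over unit $i$ with the other units held fixed.

**Lemma 4.** For any product measure and any $f$ with values in $[0,1]$,

$$I(Ef)\le E\sqrt{I(f)^2+2\textstyle\sum_i\mathrm{Var}_if}.$$

*Proof.* First let $n=1$. We may assume $m=Ef\in(0,1)$. By concavity, $I(m+\lambda(f-m))\ge(1-\lambda)I(m)$. Taylor's formula then gives

$$I(m)+I'(m)(f-m)-I(f)=(f-m)^2\int_0^1\frac{(1-\lambda)\,d\lambda}{I(m+\lambda(f-m))}\le\frac{(f-m)^2}{I(m)}.$$

Taking expectations, $I(m)\,EI(f)\ge I(m)^2-\mathrm{Var}f$. Since $2I(m)\,EI(f)\le I(m)^2+(EI(f))^2$, it follows that $I(m)^2\le(EI(f))^2+2\,\mathrm{Var}f$. Jensen's inequality completes this case.

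For general $n$, let $E'$ integrate over the first $n-1$ units, and put $\bar f=E'f$. The case $n=1$ gives $I(Ef)\le E\sqrt{I(\bar f)^2+2\,\mathrm{Var}_n\bar f}$. By induction and Minkowski's inequality, respectively,

$$I(\bar f)\le E'\sqrt{I(f)^2+2\textstyle\sum_{i<n}\mathrm{Var}_if},\qquad\sqrt{\mathrm{Var}_n\bar f}\le E'\sqrt{\mathrm{Var}_nf}.$$

Convexity of the Euclidean norm on $\mathbb R^2$ finishes the proof. ∎

**Proof of Theorem 2.** The conditional error of $C_H$ is at most $\alpha+\varepsilon/P(A)$, and also at most $P(H)/P(A)$. Suppose that $P(H)\le\alpha P(A)$ whenever $P(A)\le p_0$. Then the conditional error is always at most $\alpha+\varepsilon/p_0$. It remains to identify $p_0$ in each case.

*Result 1.* By Proposition 1 and Lemma 3, we can take $p_0=\bar\Phi(a_\alpha(\delta))$.

*Result 2.* Put $b=\sqrt{1+8W/\delta^2}$ and $p_0=\bar\Phi(b/\alpha)/2$, and suppose $P(A)\le p_0$. Let $T=\{\max_ig_i\le\delta/4\}$. Then $P_T=P(\cdot\mid T)$ is a product measure on the product set $T$, with $E_Tg_i^2\le Eg_i^2$. Also $p=P_T(A)\le\bar\Phi(b/\alpha)$. If $p=0$ then $P(H)=0$, so assume $p>0$.

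On $T$ define $f=\min\{1,(2h/\delta-1)_+\}$. If $x\in T\setminus A$ then $h(x)\le0$, so $h\le\delta/2$ at every point of $T$ that differs from $x$ in at most one unit. Hence $f$ and all the $\mathrm{Var}_if$, computed under $P_T$, vanish outside $A$.

Now fix all units except $i$, and regard $f$ as a function of unit $i$. The assumption on $h$ gives

$$\sup\,(f-2g_i/\delta)\le\inf\,(f+2g_i/\delta).$$

Any number $f_0$ between these two satisfies $|f-f_0|\le2g_i/\delta$. Therefore $\sum_i\mathrm{Var}_if\le4W/\delta^2$.

Let $m=E_Tf$, so that $m\le p$. Since $I\le1$, Lemma 4 gives $I(m)\le pb$. By concavity of $I$ and the bound $\Lambda(t)\ge t$,

$$I(m)\ge m\,\frac{I(p)}{p}\ge m\,\bar\Phi^{-1}(p)\ge\frac{mb}{\alpha}.$$

So $m\le\alpha p$. Because $H\subset T$ and $f=1$ on $H$, we conclude that $P(H)\le P(T)\,m\le\alpha P(A)$. ∎

**Proof of Corollary 2.** Write $\theta=\eta'\beta$. We first show that

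$$\varepsilon_n=\sup_{P\in\mathcal P}\big|P(\theta\notin CI^{TN},\,A)-\alpha P(A)\big|\to0,\tag{3}$$

and that, for every sequence $\delta_n\to0$,

$$\sup_{P\in\mathcal P}P(0\le\sqrt nM<\delta_n)\to0.\tag{4}$$

Take any sequence in $\mathcal P$. It suffices to argue along subsequences on which $n_1/n$ and both group covariance matrices converge, and each pre-period $\sqrt n\beta_k$ converges in $[-\infty,\infty]$. Uniform integrability gives the Lindeberg central limit theorem and the weak law of large numbers. Hence $\sqrt n(\hat\beta-\beta)\Rightarrow N(0,\Sigma)$ and $n\hat\Sigma\to\Sigma$ in probability, with $\Sigma$ positive definite.

If some $\sqrt n\beta_k$ diverges, then $P(A)\to0$, and both quantities tend to zero. Otherwise $(Z(\theta),t,\hat r)$ converges in distribution to its counterpart in the normal model with known covariance $\Sigma$. In that model the boundary $\max_k|t_k|=c$ has probability zero, which gives (4). Also in that model, $F(\theta)$ is uniform on $[0,1]$ conditional on the polyhedron $\max_k|t_k|\le c$ (Lee et al., 2016, Theorem 5.2). By dominated convergence, $F$ is continuous in $(Z,t,\hat r)$ wherever $\max_k|t_k|<c$. The continuous mapping theorem now gives (3).

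Next let $h=\sqrt nM$. As in the proof of Corollary 1, replacing $x_i$ by $y_i$ changes each $\hat\beta_k$ and each $se_k$ by at most $\|x_i-y_i\|/n_{G_i}$. So $h$ satisfies the difference condition of Theorem 2 with

$$g_i(x_i)=\frac{(1+c)\|x_i\|}{\nu\sqrt n}.$$

By uniform integrability, $\sum_iEg_i^2$ is bounded by a constant $W$, and $\sup_{P\in\mathcal P}P(\max_ig_i>\delta/4)\to0$ for each fixed $\delta$. The event $H$ of Theorem 2 is $H_\delta$. Result 2 of that theorem and (3) prove the first claim.

Finally, choose $N_1<N_2<\cdots$ so that, for $n\ge N_j$ and $\delta=1/j$, the conditional error is at most $\alpha+1/j$ and $P(\max_ig_i>\delta/4)\le1/j$, uniformly over $\mathcal P$. Set $\delta_n=1/j$ for $N_j\le n<N_{j+1}$. The coverage statement holds along this sequence, and (4) gives $\sup_{P\in\mathcal P}P(A\setminus H_{\delta_n})\to0$. ∎
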